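\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}{c_{\rm nod}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Infinitely many solutions and the sharp energy gap for the Schr\"odinger--Newton system with vanishing magnetic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
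We consider the system
\[
(-i\nabla+A(x))^2u+V(x)u=\Phi u,\qquad -\Delta\Phi=|u|^2\qquad\text{in }\R^3,
\]
where $A(x)\to0$ and $V(x)\to V_\infty>0$ at infinity. First, we show that the second critical level of the complex-valued limit problem is the least energy of a real sign-changing solution, and that it exceeds $6/5$ times the ground state energy. This yields a solution whenever $|A|^2+V\le\frac98V_\infty$. We then dispense with smallness. If $V$ tends to $V_\infty$ from above like $|x|^{-m}$, with $m>0$ and $m\ne1$, and the derivatives of $V$ and $\curl A$ decay suitably, then there are infinitely many solutions. No symmetry is assumed, and on a bounded set the potentials are only required to be continuous, with $V>0$.
\end{abstract}

\section{Introduction}
This paper deals with the Schr\"odinger--Newton system
\begin{equation}\label{sys}
\begin{cases}
(-i\nabla+A(x))^2u+V(x)u=\Phi u,&x\in\R^3,\\
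-\Delta\Phi=|u|^2,&x\in\R^3,
\end{cases}
\end{equation}
whose magnetic and electric potentials satisfy

\smallskip
$(A)$\ \ $A\in C(\R^3,\R^3)$ and $A(x)\to0$ as $|x|\to\infty$;

$(V)$\ \ $V\in C(\R^3,\R)$, $V_0:=\inf V>0$ and $V(x)\to V_\infty$ as $|x|\to\infty$.

\smallskip\noindent
Writing $\Phi_u=\frac1{4\pi|x|}*|u|^2$, we reduce \eqref{sys} to
\begin{equation}\label{eq}
(-i\nabla+A(x))^2u+V(x)u=\Phi_uu,\qquad u\in H^1(\R^3,\C).
\end{equation}
Its limit equation is
\begin{equation}\label{lim}
-\Delta u+V_\infty u=\Phi_uu,\qquad u\in H^1(\R^3,\C).
\end{equation}

Equation \eqref{lim} has a unique positive solution $u_\infty$ up to translations \cite{Lieb,MZ}, and infinitely many radial solutions \cite{Lions}. Ghimenti and Van Schaftingen \cite{GV} found an odd solution with less than twice the energy of $u_\infty$, and least energy sign-changing solutions were obtained in \cite{GMV}.

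When $V$ lies above its limit, \eqref{eq} has no ground state. For $A\equiv0$ and nonsymmetric $V$, Maia, Pellacci and Schiera \cite{MPS} treat the existence of one positive solution under an exponential upper bound on $V-V_\infty$. Hu, Jevnikar and Xie \cite{HJX} construct infinitely many positive solutions for radial potentials with $V-V_\infty\sim a|x|^{-m}$ and $\frac12\le m<1$. The multiplicity results of \cite{CCS,CS}, the first of which allows a magnetic field, also rely on symmetry. For the local equation $-\Delta u+Vu=u^p$, the symmetry assumed by Wei and Yan \cite{WY} has been removed in several settings \cite{DWY,MP,HLWW}.

The work closest to ours is the recent paper of Shan, Shuai, Yang and Ye \cite{SSYY}. To describe it, put $\nabla_A=-i\nabla+A$ and
\[
\|u\|_A^2=\int|\nabla_Au|^2+V|u|^2,\qquad \|u\|^2=\int|\nabla u|^2+V_\infty|u|^2,\qquad D(u)=\int\Phi_u|u|^2 .
\]
The energies of \eqref{eq} and \eqref{lim} are $I(u)=\frac12\|u\|_A^2-\frac14D(u)$ and $I_\infty(u)=\frac12\|u\|^2-\frac14D(u)$. Their infima on the Nehari manifolds $\mathcal N$ and $\mathcal N_\infty$ are denoted by $c$ and $c_\infty$, and minimizers are called ground states. It is shown in \cite{SSYY}, by contradiction, that $I_\infty$ has no critical value in $(c_\infty,c_\infty+\tau]$ for some $\tau>0$. It is then deduced that \eqref{eq} has a nontrivial solution provided that

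\smallskip
$(H_1)$\ \ $|A|^2+V\le V_\infty+4\|u_\infty\|_{L^2}^{-2}\big(\sqrt{c_\infty(c_\infty+\min\{c_\infty,\tau\})}-c_\infty\big)$ in $\R^3$.

\smallskip\noindent
This raises two questions: how large is $\tau$, and is smallness needed at all?

Our first result answers the first question. Let $\cn$ be the infimum of $I_\infty$ over the real sign-changing solutions of \eqref{lim}.

\begin{thm}\label{t1}
We have $\frac65c_\infty<\cn<2c_\infty$, and $\cn$ is attained. If $u$ is a nontrivial solution of \eqref{lim} which is not of the form $e^{i\theta}u_\infty(\cdot-x_0)$, then $I_\infty(u)\ge\cn$. Equality is possible only if $u$ is a constant multiple of a real function.
\end{thm}

Thus the admissible values of $\tau$ are exactly those in $(0,\cn-c_\infty)$. The upper bound on $\cn$ and its attainment are known \cite{GV,GMV}; the new points are the lower bound and the statement about complex solutions. The proof compares $u$ with the elements of a two-dimensional space of real functions, in the spirit of \cite{AH}. It does not use the nondegeneracy of $u_\infty$. As a consequence, we can replace $(H_1)$ by a weaker condition.

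\begin{thm}\label{t2}
Assume $(A)$ and $(V)$. Suppose that $|A|^2+V\le\omega V_\infty$, where $1<\omega\le(\cn/c_\infty)^{2/3}$. Then \eqref{eq} has a ground state, or a solution with energy in $(c_\infty,\omega^{3/2}c_\infty)$. In particular, one may take $\omega=9/8$.
\end{thm}

\begin{rem}
The Pohozaev identity gives $V_\infty\|u_\infty\|_{L^2}^2=3c_\infty$. So $(H_1)$ reads $|A|^2+V\le(1+\frac43(\sqrt s-1))V_\infty$, with $s=1+\tau/c_\infty$. Since $1+\frac43(\sqrt s-1)<s^{2/3}$, Theorem \ref{t2} contains \cite[Theorem 1.2]{SSYY} for every admissible $\tau$.
\end{rem}

We turn to the second question. Here the hypothesis concerns only the behaviour at infinity.

\smallskip
$(H_\infty)$\ \ There are $m,\delta,C>0$ such that, outside some ball, $A\in C^2$, $V\in C^1$,
\[
|\nabla V(x)|\le C|x|^{-m-1},\qquad|\nabla\curl A(x)|\le C|x|^{-m-1-\delta},
\]
and one of the following holds:

(a) $x\cdot\nabla V(x)\le-C^{-1}|x|^{-m}$;

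(b) $V\in C^4$, $V(x)-V_\infty\ge C^{-1}|x|^{-m}$ and $|\nabla^jV(x)|\le C|x|^{-m-j}$ for $j=2,3,4$.

\smallskip
The following is our main result.

\begin{thm}\label{t3}
Assume $(A)$, $(V)$ and $(H_\infty)$ with $m\ne1$. Then \eqref{eq} has a sequence of solutions $u_n$ such that
\[
I(u_n)\to+\infty\qquad\text{and}\qquad I(u_{n+1})/I(u_n)\to1 .
\]
\end{thm}

For example, we may take $V=V_\infty+a(x/|x|)|x|^{-m}$ for large $|x|$, with any positive $a\in C^1(\mathbb S^2)$, and any continuous $A$ with compact support. If $m<1$, every $A$ satisfying $(A)$ and $|\nabla^2A|\le C|x|^{-2}$ near infinity is allowed. Condition (b) requires no monotonicity. To our knowledge, the theorem is new even for $A\equiv0$.

Without smallness, we cannot keep a minimax level below $\cn$, and the higher critical levels of $I_\infty$ are unknown. We therefore work at high energy. We find critical points of a penalized functional with Morse index about $2n$ and energy about $n^{1/3}$. These almost saturate a semiclassical eigenvalue bound with its sharp constant, which forces almost all of their mass to lie in one lump. A balance of forces then shows that the lump stays at finite distance and that the penalization is inactive. The combination of Morse indices with eigenvalue bounds goes back to \cite{BL,Ta}. Approximation on balls together with local Pohozaev identities was used in \cite{CDS} for local equations with potentials increasing to their limit. Penalizations that vanish at the final solution appear in \cite{BW}.

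\begin{rem}
We do not decide whether $(A)$ and $(V)$ alone imply existence. In particular, the case $V\equiv V_\infty$ with large $A$ is not covered. Neither is $m=1$ in Theorem \ref{t3}, where the external force and the Newtonian attraction have the same order.
\end{rem}

Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}, respectively. By scaling, we assume from now on that $V_\infty=1$. We write $\|\cdot\|_p$ for the $L^p$ norm, $B_r=B(0,r)$, and
\[
E(u)=\max_{t>0}I(tu)=\frac{\|u\|_A^4}{4D(u)},\qquad E_\infty(u)=\frac{\|u\|^4}{4D(u)} .
\]
Note that $D(u)=\|\nabla\Phi_u\|_2^2$.

\section{Proof of Theorem \ref{t1}}\label{s2}
We first record the facts that we take from \cite[Lemmas 2.2, 2.4, 3.1, 3.7, 3.11 and Corollary 3.9]{SSYY}.

\begin{lem}\label{known}
Assume $(A)$ and $(V)$. The norms $\|\cdot\|_A$ and $\|\cdot\|$ are equivalent, and the following hold.

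{\rm(i)} The ground states of \eqref{lim} are the functions $e^{i\theta}u_\infty(\cdot-x_0)$. Every positive solution is among them.

{\rm(ii)} If $I(u_n)\to d$ and $I'(u_n)\to0$, then, along a subsequence, $u_n=u_0+\sum_{j=1}^kv_j(\cdot-z_n^j)+o(1)$ in $H^1$ and $d=I(u_0)+\sum_jI_\infty(v_j)$. Here $u_0$ solves \eqref{eq}, the $v_j$ are nontrivial solutions of \eqref{lim}, and the points $z_n^j$ diverge from the origin and from each other.

{\rm(iii)} Let $\beta(u)=\|u\|_2^{-2}\int\frac x{|x|}|u|^2$ and $c_\beta=\inf\{I(u):u\in\mathcal N,\ \beta(u)=0\}$. If \eqref{eq} has no ground state, then $c=c_\infty<c_\beta$.
\end{lem}

Let $\gamma$ be the infimum of $\max E_\infty\circ g$ over all odd continuous maps $g:\mathbb S^1\to H^1(\R^3,\R)\setminus\{0\}$. We shall prove that $\gamma=\cn$.

\begin{lem}\label{num}
We have $\gamma>\frac65c_\infty$.
\end{lem}
\begin{proof}
The sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb2} reads
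\[
4\pi D(v)\le\tfrac43\big(\tfrac{16}\pi\big)^{1/3}\|v\|_{12/5}^4 .
\]
Let $\hat v$ be the unitary Fourier transform. The sharp Hausdorff--Young inequality \cite{Be} and H\"older's inequality give
\[
\|v\|_{12/5}^4\le\tfrac1{2\pi}\big(\tfrac{12}7\big)^{7/2}\big(\tfrac5{12}\big)^{5/2}\|\hat v\|_{12/7}^4,\qquad
\|\hat v\|_{12/7}^4\le\big(\tfrac{7\pi^2}{128}\big)^{1/3}\|v\|^4,
\]
because $\int(1+|\xi|^2)^{-6}d\xi=7\pi^2/128$. The product of the three constants is $0.2197\ldots<0.22$. For real $v$, we apply the last two inequalities to $v^+$ and $v^-$ separately and obtain
\[
4\pi D(v)\le0.22\big(\|v^+\|^{12/5}+\|v^-\|^{12/5}\big)^{5/3}.
\]
On an odd loop, the continuous odd function $\|v^+\|-\|v^-\|$ has a zero. At that point $E_\infty(v)\ge2^{1/3}\pi/0.22>17.99$. On the other hand, $c_\infty\le E_\infty(e^{-|x|^2/9})=\frac83\pi^{3/2}<14.85$.
\end{proof}

\begin{lem}\label{loop}
Let $u$ be a nontrivial solution of \eqref{lim}. If $u$ is real and changes sign, then $\gamma\le I_\infty(u)$. If $\re u$ and $\im u$ are linearly independent, then $\gamma<I_\infty(u)$.
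\end{lem}
\begin{proof}
Suppose that $v\ne0$ is real and $\|v\|^2=\int\Phi_uv^2$. Then
\[
\|v\|^2=\int\nabla\Phi_u\cdot\nabla\Phi_v\le D(u)^{1/2}D(v)^{1/2}.
\]
Hence $E_\infty(v)\le D(u)/4=I_\infty(u)$, with equality only if $v^2$ is proportional to $|u|^2$.

In the first case, this applies to the odd loop $v_t=u^+\cos t+u^-\sin t$. In the second case, it applies to $v_t=\re u\cos t+\im u\sin t$, since each $v_t$ solves $-\Delta v+v=\Phi_uv$. If equality held for some $t$, then $v_{t+\pi/2}^2$ would be a constant multiple of $v_t^2$. So $v_{t+\pi/2}$ would be a constant multiple of $v_t$ on a ball where $v_t\neq0$, and hence everywhere by unique continuation. This contradicts linear independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \cite[Theorem 1 and Proposition 2.4]{GV}, there is an odd real solution with energy in $(0,2c_\infty)$. Together with Lemmas \ref{num} and \ref{loop}, this gives
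\[
\tfrac65c_\infty<\gamma\le\cn<2c_\infty .
\]
The class of odd loops in the real Nehari manifold is invariant under odd deformations. So the minimax principle \cite{W} provides a real Palais--Smale sequence for $I_\infty$ at level $\gamma$. We apply Lemma \ref{known}(ii) with $A\equiv0$ and $V\equiv1$. Since $c_\infty<\gamma<2c_\infty$, the decomposition has exactly one nonzero term. This is a real solution with energy $\gamma$, and it changes sign by Lemma \ref{known}(i) and the strong maximum principle. Thus $\gamma=\cn$ is attained.

Finally, let $u$ be a nontrivial solution. If $\re u$ and $\im u$ are independent, then $I_\infty(u)>\cn$ by Lemma \ref{loop}. Otherwise $u=e^{i\theta}v$ with $v$ real, and $v$ either changes sign or is a ground state.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}
We use the barycenter minimax of \cite{SSYY} with a different test family.

\begin{proof}[Proof of Theorem \ref{t2}]
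Assume that there is no ground state. For $\sigma\in[1,\omega]$, put $U_\sigma(x)=\sigma u_\infty(\sqrt\sigma x)$. Then
\[
\int|\nabla U_\sigma|^2+\sigma U_\sigma^2=D(U_\sigma)=4\sigma^{3/2}c_\infty .
\]
For real $v$ we have $\|v\|_A^2=\int|\nabla v|^2+(|A|^2+V)v^2$. Since $|A|^2+V\le\omega$, with strict inequality near infinity,
\[
E(U_\omega(\cdot-z))<\omega^{3/2}c_\infty\qquad\text{for all }z\in\R^3.
\]
Moreover, $E(U_\sigma(\cdot-z))\to E_\infty(U_\sigma)$ as $|z|\to\infty$, uniformly in $\sigma$, and $\max_\sigma E_\infty(U_\sigma)<\omega^{3/2}c_\infty$.

Choose a continuous $\sigma:\overline{B_{2R}}\to[1,\omega]$ which equals $\omega$ on $B_R$ and $1$ on $\partial B_{2R}$. Let $f(z)$ be the positive multiple of $U_{\sigma(z)}(\cdot-z)$ that lies on $\mathcal N$. For large $R$, we have $\max I\circ f<\omega^{3/2}c_\infty$. Also $I(f(z))<c_\beta$ and $\beta(f(z))\cdot z>0$ on $\partial B_{2R}$.

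By degree theory, every continuous map $g:\overline{B_{2R}}\to\mathcal N$ that agrees with $f$ on the boundary meets $\{\beta=0\}$. Therefore
\[
c_\infty<c_\beta\le\bar c:=\inf_g\max I\circ g<\omega^{3/2}c_\infty\le\cn<2c_\infty,
\]
and the minimax principle gives a Palais--Smale sequence at level $\bar c$. In Lemma \ref{known}(ii), each nonzero term has energy at least $c_\infty$, so there is exactly one. By Theorem \ref{t1}, it is not a solution of \eqref{lim}. Hence $I(u_0)=\bar c$. The last assertion follows from $(9/8)^{3/2}<6/5$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}
Throughout this section, $q(u)=\|u\|_A^2$ and $\mathcal H=(-i\nabla+A)^2+V$. The diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$ is used without mention. Multiplication by $A$ or by $V-1$ is compact from $H^1$ to $L^2$, so $q-\|\cdot\|^2$ is a compact Hermitian form. Hence, for each $\eps>0$, there is a bounded complex linear map $\ell:H^1\to\C^k$, $k=k(\eps)$, such that
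\begin{equation}\label{comp}
\big|q(v)-\|v\|^2\big|\le\eps\|v\|^2+|\ell v|^2\qquad\text{for all }v\in H^1 .
\end{equation}

For $\phi\in D^{1,2}(\R^3,\R)$, define
\[
\W(\phi)=\frac1{6\pi^2}\int(\phi-1)_+^{3/2},\qquad K=\sup_{\|\nabla\phi\|_2\le1}\W(\phi),\qquad L_n=(n/K)^{1/3}.
\]
The derivative of $(t-1)_+^{3/2}$ is bounded by $C|t|^5$. So $\W$ is continuous and $0<K<\infty$. A dilation shows that
\begin{equation}\label{K}
\W(\phi)\le K\|\nabla\phi\|_2^6 .
\end{equation}

The first two lemmas are an upper and a lower bound with the same constant $K$.

\begin{lem}\label{upper}
Let $\eps>0$ and let $n$ be large, depending on $\eps$. Over every closed ball of parameters $z$, there is a continuous family of injective complex linear maps $T_z:\C^{n+1}\to H_0^1(B(z,L_n^2))$ such that $4E(T_z\xi)\le(1+\eps)L_n$ for $\xi\ne0$.
\end{lem}
\begin{proof}
Choose $\phi\in C_c^\infty(B_{r_0})$ with $\|\nabla\phi\|_2=1$ and $(1+\eps)^3\W(\phi)>K$. Put $L=(1+\eps)L_n$. By Weyl's law \cite{RS}, the operator $-L^{-2}\Delta+1-\phi$ on $B_{r_0}$ has $(\W(\phi)+o(1))L^3$ negative Dirichlet eigenvalues. So, for large $n$, there is a complex space $Z\subset H_0^1(B_{L_n^2})$ of dimension $n+1+k$ on which
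\[
\|v\|^2\le\int\phi(x/L)|v|^2\le L^{1/2}D(v)^{1/2}.
\]

Define $\ell_z:Z\to\C^k$ by $\ell_zv=\ell(v(\cdot-z))$. The linear maps $Z\to\C^k$ that are not onto form a finite union of submanifolds of real codimension at least $2(n+2)>3$. By transversality, there is a smooth family of surjective maps $\tilde\ell_z$ with $|(\tilde\ell_z-\ell_z)v|^2\le\eps\|v\|^2$. Their kernels form a complex vector bundle of rank $n+1$ over a ball, which is trivial. We let $T_z$ be a trivialization followed by translation by $z$. By \eqref{comp}, $q\le(1+2\eps)\|\cdot\|^2$ on the range of $T_z$. So $4E\le(1+2\eps)^2(1+\eps)L_n$ there, and it remains to rename $\eps$.
\end{proof}

Write $G(f)=\iint\frac{f(x)\overline{f(y)}}{4\pi|x-y|}\,dx\,dy$ and
\[
Q_u(\varphi)=q(\varphi)-\int\Phi_u|\varphi|^2-2G\big(\re(\bar u\varphi)\big).
\]

\begin{lem}\label{lower}
Let $\eps>0$ and let $n$ be large, depending on $\eps$. Suppose that $q(u)\le D(u)\le2L_n$, and that $Q_u\le0$ on a real subspace of dimension $2n-2$. Then $\W(\Phi_u)\ge(1-\eps)n$.
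\end{lem}
\begin{proof}
We may assume that $\eps$ is small. Tile $\R^3$ by cubes $P$ of side $1/\eps$. Let $\bar\Phi$ be the function equal on each $P$ to the mean $\bar\Phi_P$ of $\Phi=\Phi_u$. Put $Y=(\Phi-\bar\Phi-\eps)_+$. We impose three sets of complex linear conditions on $\varphi$.

First, $\ell\varphi=0$ gives $q(\varphi)\ge(1-\eps)\|\varphi\|^2$.

Second, $G(\re(\bar u\varphi))\le G(\bar u\varphi)$. The latter form has the kernel $u(x)\bar u(y)/(4\pi|x-y|)$, whose Hilbert--Schmidt norm is at most $Cq(u)$ by Hardy's inequality. So $C\eps^{-2}L_n^2$ conditions ensure that $2G(\bar u\varphi)\le\eps\|\varphi\|_2^2$.

Third, Poincar\'e's inequality gives $\int Y^{3/2}\le\eps^{-1/2}\int|\Phi-\bar\Phi|^2\le C_\eps L_n$. By the Cwikel--Lieb--Rozenblum bound \cite{RS}, $-\eps\Delta-Y$ has at most $C\eps^{-3/2}\int Y^{3/2}$ negative eigenvalues. So $C_\eps L_n$ conditions ensure that $\int Y|\varphi|^2\le\eps\|\nabla\varphi\|_2^2$.

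Altogether these are at most $C_\eps n^{2/3}$ conditions. Under them, $Q_u(\varphi)\le0$ implies
\[
\sum_P\int_P\big(|\nabla\varphi|^2-\lambda_P|\varphi|^2\big)\le0,\qquad\lambda_P=\frac{\bar\Phi_P-1+3\eps}{1-2\eps}.
\]
If, on each $P$, the function $\varphi$ is also orthogonal to the Neumann eigenfunctions with eigenvalue at most $\lambda_P$, then $\varphi=0$. There are no such eigenfunctions if $\lambda_P<0$. Otherwise, counting lattice points in an octant shows that there are at most
\[
\frac{|P|}{6\pi^2}\big(\sqrt{\lambda_P}+\sqrt3\pi\eps\big)^3\le\frac{1+C\eps}{6\pi^2}\int_P(\Phi-1+C\eps)_+^{3/2},
\]
where we used Jensen's inequality. For $t\ge0$, we have $(1+C\eps)(t-1+C\eps)_+^{3/2}\le(t-1)_+^{3/2}+C'\eps t^6$. Also $\int\Phi^6\le CD(u)^3\le Cn$. Comparing dimensions, we find
\[
n-1\le\W(\Phi)+C\eps n+C_\eps n^{2/3},
\]
with $C$ independent of $\eps$. The lemma follows on renaming $\eps$.
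\end{proof}

We fix positive numbers $\eps_n\to0$ such that Lemmas \ref{upper} and \ref{lower} hold with $\eps=\eps_n$ for all large $n$. Next, we show that near equality in \eqref{K} forces concentration.

\begin{lem}\label{conc}
Let $u_n\in H_0^1(B_{\rho_n})$ solve $(\mathcal H+U_n)u_n=\Phi_{u_n}u_n$ in $B_{\rho_n}$, where $U_n\ge0$ is continuous on $\R^3$. Suppose that $D(u_n)\le(1+o(1))L_n$ and $\W(\Phi_{u_n})\ge(1-o(1))n$. Then $\|u_n\|_2^2\ge\kappa_0q(u_n)$ for large $n$, where $\kappa_0>0$ is an absolute constant. Moreover, along a subsequence, there are points $y_n$ such that
\[
\int_{|x-y_n|\ge L_n^{3/2}}(1+\Phi_{u_n})|u_n|^2=o(L_n).
\]
\end{lem}
\begin{proof}
Write $\Phi_n=\Phi_{u_n}$. The equation gives $q(u_n)\le D(u_n)$. Testing $-\Delta\Phi_n=|u_n|^2$ with $\min\{\Phi_n,1\}$ and using Sobolev's inequality, we get $|\{\Phi_n>1\}|^{1/3}\le C\|u_n\|_2^2$. By H\"older's inequality,
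\[
\tfrac K2D(u_n)^3\le\W(\Phi_n)\le C\|u_n\|_2^{9/2}D(u_n)^{3/4},
\]
which proves the first assertion.

Put $\phi_n(x)=\Phi_n(y_n+L_nx)$, with $y_n$ to be chosen. By \eqref{K}, $\|\nabla\phi_n\|_2\to1$ and $\W(\phi_n)\to K$. The functions $(\phi_n-\frac12)_+$ are bounded in $H^1$ and do not tend to zero in $L^3$. By Lions' lemma \cite[Lemma 1.21]{W}, we can choose $y_n$ so that $\phi_n\rightharpoonup\phi\neq0$ along a subsequence. Let $a=\|\nabla\phi\|_2^2\in(0,1]$. The general Br\'ezis--Lieb lemma \cite[Theorem 2]{BrL} and \eqref{K} give
\[
K=\W(\phi)+\lim\W(\phi_n-\phi)\le K\big(a^3+(1-a)^3\big).
\]
So $a=1$, and $\phi_n\to\phi$ in $D^{1,2}$.

Let $\chi_n$ be a standard cutoff which vanishes on $B(y_n,L_n^{3/2}/2)$ and equals $1$ outside $B(y_n,L_n^{3/2})$. Since $\|\nabla\chi_n\|_3\le C$, rescaling and strong convergence give
\[
\int\chi_n^2\Phi_n|u_n|^2=\int\nabla\Phi_n\cdot\nabla(\chi_n^2\Phi_n)=o(L_n).
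\]
Finally, testing the equation with $\chi_n^2u_n$ yields
\[
V_0\int\chi_n^2|u_n|^2\le\int\chi_n^2\Phi_n|u_n|^2+\int|\nabla\chi_n|^2|u_n|^2=o(L_n).\qedhere
\]
\end{proof}

We now solve the penalized problem. A \emph{weight} is a smooth, radial, radially nondecreasing function $w\ge0$ with $w\le V_0$ on $B_{L_n^2}$. Given $w$, put
\[
\Theta(z,u)=\frac1{q(u)}\int w(x-z)|u|^2dx .
\]

\begin{lem}\label{pen}
There are $n_0$ and $\delta_n\to0$, depending only on $A$ and $V$, with the following property. Let $n\ge n_0$, let $w$ be a weight, and let $\Omega\neq\emptyset$ be a smooth bounded open set with outer normal $\nu$. For all large $\rho$, there exist $z\in\R^3$, $\mu\in[0,1]$ and $u\in H_0^1(B_\rho)$ such that, with $U=\mu w(\cdot-z)$:

{\rm(i)} $(\mathcal H+U)u=\Phi_uu$ in $B_\rho$, and $(1-\delta_n)L_n\le q(u)\le D(u)\le(1+\delta_n)L_n$;

{\rm(ii)} $\Theta(z,u)\le2$, and $\Theta(z,u)\ge1$ if $\mu>0$;

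{\rm(iii)} if $z\in\Omega$, then $\int|u|^2\nabla U=0$; otherwise $\int|u|^2\nabla U=-\lambda\nu(\bar z)$ for some $\lambda\ge0$ and $\bar z\in\partial\Omega$ with $|z-\bar z|\le1$;

{\rm(iv)} $\|u\|_2^2\ge\kappa_0q(u)$, and $\int_{|x-y|\ge L_n^{3/2}}(1+\Phi_u)|u|^2\le\delta_nL_n$ for some $y\in\R^3$.
\end{lem}
\begin{proof}
\emph{Step 1. The functional.} Fix a smooth nondecreasing function $p$ with $p=0$ on $(-\infty,1]$ and $p=1$ on $[2,\infty)$. Put $\eta=5\eps_n$ and $d(z)=\dist(z,\Omega)$. Take $\rho$ so large that $B(z,L_n^2)\subset B_\rho$ whenever $d(z)\le1$. Let $C_*\ge1$ be a bound for $|\nabla_z\,\eta p(\Theta)|$ over $d(z)\le1$ and $u\in H_0^1(B_\rho)\setminus\{0\}$.

Choose $\kappa\in(0,\eps_n/C_*)$ smaller than the width of a tubular neighbourhood of $\partial\Omega$. Let $h_0$ be smooth and convex on $(-\infty,\kappa)$, zero on $(-\infty,0]$, and tending to $+\infty$ at $\kappa$. Put $h=h_0\circ d$ on $\Omega'=\{d<\kappa\}$, and define
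\[
\F(z,u)=\log\frac{4E(u)}{L_n}+\eta\,p(\Theta(z,u))-h(z).
\]
Let $X_N$ be increasing finite-dimensional complex subspaces with dense union in $H_0^1(B_\rho)$, and let $\pi_N$ be the orthogonal projections. The function $\F$ is smooth on $\Omega'\times\mathbb P(X_N)$, where $\mathbb P$ denotes complex projective space. It tends to $-\infty$ as $z\to\partial\Omega'$.

\emph{Step 2. A critical point of high index.} On the ranges of the maps $T_z$ of Lemma \ref{upper}, we have $\Theta\le1$. So, for large $N$, the map $g(z,[\xi])=(z,[\pi_NT_z\xi])$ is well defined on $\Omega'\times\mathbb P(\C^{n+1})$ and satisfies $\F\circ g<2\eps_n-h$. Put $b=2\eps_n$ and fix $a<\min\{b,\inf(\F+h)\}-1$. Then $\{\F\le a+1\}$ is disjoint from $\Omega\times\mathbb P(X_N)$. If $\Omega''=\{d\le\kappa'\}$ with $\kappa'$ close to $\kappa$, then $g$ is a map of pairs
\[
(\Omega'',\partial\Omega'')\times\mathbb P(\C^{n+1})\longrightarrow(\{\F<b\},\{\F<a\}).
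\]
We use coefficients in $\mathbb Z_2$. Fix $z_0\in\Omega$, and let $\zeta$ generate $H^3(\Omega',\Omega'\setminus\{z_0\})$. Let $\mathsf e\in H^2(\mathbb P(X_N))$ be the Euler class of the tautological line bundle. Since $g$ is linear in $\xi$, it pulls this bundle back to the tautological one. Hence $g^*(\zeta\times\mathsf e^n)$ takes the value $1$ on the fundamental class, and
\[
H_{2n+3}(\{\F\le b\},\{\F\le a\})\ne0 .
\]
The same argument applies to Morse functions close to $\F$ in $C^2$. Each of them therefore has a critical point of index $2n+3$ with value in $[a,b]$. Passing to the limit, we obtain a critical point $(z,[u])$ of $\F$ with $\F\le b$, at which the Hessian is nonpositive on a subspace of dimension $2n+3$.

\emph{Step 3. Estimates.} At this point, $|\nabla h(z)|\le C_*$. By convexity, $h(z)\le\kappa C_*\le\eps_n$, so
\begin{equation}\label{level}
\log\frac{4E(u)}{L_n}+\eta\,p(\Theta)\le3\eps_n .
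\end{equation}
Put
\[
s=\tfrac12\eta\,p'(\Theta)\Theta=O(\eps_n),\qquad\mu=\frac{\eta\,p'(\Theta)}{2(1-s)}=O(\eps_n),
\]
and normalize $u$ so that $q(u)=(1-s)D(u)$. Then $4E(u)=(1-s)^2D(u)$, and \eqref{level} gives $D(u)\le(1+C\eps_n)L_n$. Criticality in $u$ and in $z$ means that
\begin{equation}\label{EL}
\big\langle(\mathcal H+U-\Phi_u)u,\varphi\big\rangle=0\quad(\varphi\in X_N),\qquad\int|u|^2\nabla U=-\tfrac12D(u)\nabla h(z).
\end{equation}

Identify the tangent space of $\mathbb P(X_N)$ with the complex $q$-orthogonal complement of $u$. Consider variations $\varphi$ in it, with $z$ fixed, such that $D'(u)\varphi=0$ and $\re\int w(x-z)\bar u\varphi=0$. The first derivatives of $q$, $D$ and $\Theta$ vanish in these directions, and a direct computation gives
\[
\frac{d^2}{dt^2}\Big|_{t=0}\F(z,u+t\varphi)=\frac4{D(u)}\Big(Q_u(\varphi)+\int U|\varphi|^2\Big).
\]
We have imposed five real conditions, and $U\ge0$. So $Q_u\le0$ on a subspace of dimension $2n-2$. Lemma \ref{lower} and \eqref{K} yield
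\begin{equation}\label{sat}
\W(\Phi_u)\ge(1-\eps_n)n,\qquad D(u)\ge(1-\eps_n)L_n .
\end{equation}
If $\Theta\ge2$, then $s=0$ and $p(\Theta)=1$. The left side of \eqref{level} is then at least $\log(1-\eps_n)+5\eps_n>3\eps_n$, which is impossible. So $\Theta<2$. Clearly $\Theta>1$ if $\mu>0$.

\emph{Step 4. The limit $N\to\infty$.} Along a subsequence, $z$ and $\mu$ converge, and $u$ converges weakly in $H_0^1(B_\rho)$ and strongly in $L^r$ for $r<6$. By \eqref{EL}, the limit solves the equation in (i). Testing with $u$ shows that $q(u)$ converges as well. This gives (i)--(iii), and \eqref{sat} persists. All the errors $O(\eps_n)$ are independent of $w$, $\Omega$ and $\rho$. So (iv) follows from Lemma \ref{conc}, by contradiction along a sequence $n\to\infty$, after enlarging $\delta_n$.
\end{proof}

It remains to choose $w$ and $\Omega$ so that $\mu=0$ and $z\in\Omega$. In the next two lemmas, $n$ is fixed and $u$ is given by Lemma \ref{pen}, extended by zero. Constants may depend on $n$, $A$ and $V$, but not on $w$, $\Omega$ or $\rho$. We write $O(r^{-\infty})$ for a quantity that decays faster than every power of $r$.

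\begin{lem}\label{decay}
We have $\Phi_u+|\nabla\Phi_u|\le C$. There is a nonempty set $S$ of at most $C$ points such that
\[
\int_{B(a,C)}|u|^2\ge\frac1C\quad(a\in S),\qquad\int_{B(x,1)}|u|^2+|\nabla_Au|^2\le Ce^{-\dist(x,S)/C}\quad(x\in\R^3).
\]
\end{lem}
\begin{proof}
Hardy's inequality gives $\int|u(y)|^2|x-y|^{-2}dy\le C$. This proves the first claim, and also that $\Phi_u(x)\le C\|u\|_{L^2(B(x,r))}+C/r$ for every $r>0$. So, for a fixed large $r$, the ball of radius $r$ around any point of $\Sigma=\{\Phi_u\ge V_0/2\}$ carries mass at least $1/C$. Let $S$ be a maximal $2r$-separated subset of $\Sigma$. It has at most $C$ points.

Since $U\ge0$, Kato's inequality gives $(-\Delta+V_0/2)|u|\le C\mathbf 1_\Sigma|u|$ in $\R^3$. In particular, $\Sigma\ne\emptyset$. Convolving with the Yukawa kernel and using the Cauchy--Schwarz inequality, we obtain $|u(x)|\le Ce^{-\dist(x,S)/C}$. The bound on $\nabla_Au$ follows by testing the equation with $\xi^2u$, where $\xi$ is a cutoff.
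\end{proof}

For a bounded function $\chi$ and a unit vector $e$, the Newtonian force is measured by
\begin{equation}\label{grav}
\G(\chi,e)=-\int\chi\,\partial_e\Phi_u\,|u|^2=\frac1{8\pi}\iint\big(\chi(x)-\chi(x')\big)\frac{(x-x')\cdot e}{|x-x'|^3}|u(x)|^2|u(x')|^2\,dx\,dx' .
\end{equation}

\begin{lem}\label{force}
Assume $(H_\infty)$ and fix $\alpha>0$. Let $\chi\in C_c^\infty(B_\rho\setminus B_{\alpha r})$ satisfy $\|\chi\|_{C^3}\le C$ and $\dist(\supp\nabla\chi,S)\ge\alpha r$. Then, as $r\to\infty$, uniformly in all other choices,
\[
\int\chi\,\partial_e(V+U)\,|u|^2+\G(\chi,e)=o(r^{-m-1}).
\]
\end{lem}
\begin{proof}
For large $r$, elliptic regularity gives $u\in H^3$ near $\supp\chi$. Put $P_k=\partial_k+iA_k$, $F_{kl}=\partial_kA_l-\partial_lA_k$, $J_k=\im(\bar uP_ku)$ and $Y=V+U-\Phi_u$. Summing over repeated indices, we have $P_kP_ku=Yu$ and $[P_k,P_l]=iF_{kl}$. It follows that $\operatorname{div}J=0$, that $\frac12\Delta|u|^2=|\nabla_Au|^2+Y|u|^2$, and that
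\[
\partial_k\Big(2\re(\overline{P_ku}\,P_lu)-\tfrac12\delta_{kl}\Delta|u|^2\Big)=-|u|^2\partial_lY+2F_{kl}J_k .
\]
We multiply by $\chi e_l$ and integrate by parts. By Lemma \ref{decay}, the left side contributes $O(r^{-\infty})$. So it suffices to show that $\int\chi F_{kl}J_k=o(r^{-m-1})$.

Put $t=\log^2r$. The field $F$ is bounded near infinity by $(H_\infty)$, so the points at distance at least $t$ from $S$ contribute $O(r^{-\infty})$. Let $O$ be a component of the $2t$-neighbourhood of $S$ that meets $\supp\chi$. It has diameter at most $Ct$, and $\chi$ is a nonzero constant on it. Pick $a\in S\cap O$. Let $\xi$ be a Lipschitz cutoff, supported in $\overline O$, which equals $1$ at the points of $O$ within distance $t$ of $S$. Since $\operatorname{div}J=0$,
\[
\int\xi J=-\int(x-a)\,(\nabla\xi\cdot J)=O(r^{-\infty}).
\]
Therefore, by $(H_\infty)$,
\[
\int\xi F_{kl}J_k=\int\xi\,(F_{kl}-F_{kl}(a))J_k+O(r^{-\infty})=O(t\,r^{-m-1-\delta}).
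\]
Summing over the components completes the proof.
\end{proof}

The next lemma provides the set $\Omega$.

\begin{lem}\label{barrier}
Assume $(V)$ and $(H_\infty)$. There are a smooth bounded open set $\Omega_1$ and $\delta_0>0$, with $B_{4\delta_0}\subset\Omega_1$, such that for arbitrarily large $R$,
\[
\nu(\bar z)\cdot\nabla V(x)\le-\delta_0R^{-m-1}\qquad\text{whenever }\bar z\in\partial(R\Omega_1),\ |x-\bar z|\le2\delta_0R .
\]
\end{lem}
\begin{proof}
In case (a), take $\Omega_1=B_1$ and $\delta_0$ small, and use the upper bound on $|\nabla V|$.

In case (b), along a sequence $R\to\infty$, the functions $R^m(V(Rx)-1)$ converge in $C^3_{\rm loc}(\R^3\setminus\{0\})$ to a function $W$ comparable to $|x|^{-m}$. By Sard's theorem, $W$ has a regular value $t>0$. The set $\{W>t\}\cup\{0\}$ is open and bounded, and $\nu\cdot\nabla W<0$ on its boundary. A $C^1$-small smoothing of this set gives $\Omega_1$.
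\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix a large $n$. We choose, in this order, a weight $w$ of scale $\Lambda$, the set $\Omega=R\Omega_1$, and $\rho$. The radius $\rho$ is always so large that the cutoffs below are supported in $B_\rho$. Let $z,\mu,u,y$ be given by Lemma \ref{pen}.

\emph{Step 1. If $m<1$, we can choose $w$ so that $|y-z|\le2\Lambda$, and $\mu=0$ whenever $z\in\Omega$.}

Put $\Lambda=L_n^2$ and $w(x)=w_0(|x|/\Lambda)$. Here $w_0$ is a fixed smooth function with $w_0=0$ on $[0,1]$, $w_0'>0$ on $(1,2)$, and $w_0=3/\kappa_0$ on $[2,\infty)$. Let $t=|y-z|/\Lambda$ and $M=\|u\|_2^2$, so that $\kappa_0\le M/q(u)\le1/V_0$. Since $L_n^{3/2}=o(\Lambda)$, Lemma \ref{pen}(iv) gives
\[
\Theta=w_0(t)\frac M{q(u)}+o(1),\qquad\frac\Lambda M\Big|\int\nabla w(x-z)|u|^2\Big|=w_0'(t)+o(1)
\]
as $n\to\infty$, uniformly in $\Omega$ and $\rho$. From $\Theta\le2$ we get $t\le2-c_1$, with $c_1>0$ independent of $n$. If $\mu>0$, then $\Theta\ge1$, so also $t\ge1+c_1$ after decreasing $c_1$. For large $n$, this implies $\int|u|^2\nabla U\ne0$. Hence $z\notin\Omega$ by Lemma \ref{pen}(iii).

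\emph{Step 2. If $m>1$, we can choose $w$ so that $S\cup\{y\}\subset B(z,C_1\Lambda)$, and $\mu=0$ whenever $z\in\Omega$.}

Take $w(x)=|x|^2/\Lambda^2$, with $\Lambda$ large depending on $n$. The inclusion follows from $\Theta\le2$, Lemma \ref{decay} and Lemma \ref{pen}(iv). Suppose that $z\in\Omega$ and $\mu>0$. Then
\begin{equation}\label{center}
\int(x-z)|u|^2=0 .
\end{equation}
So, for $a\in S$,
\[
\Lambda^2q(u)\le\int|x-z|^2|u|^2\le\int|x-a|^2|u|^2\le C(1+\diam S)^2 .
\]
Hence $\diam S\ge c_2\Lambda$ for some $c_2>0$.

We claim that, for some $\alpha>0$ independent of $\Lambda$, there is a slab $\{t<x\cdot e<t+3\alpha\Lambda\}$ with two properties:
\begin{itemize}
\item it contains no point of $S$, and there are points of $S$ on both sides of it;
\item the set $B(z,3C_1\Lambda)\cap\{x\cdot e>t\}$ is disjoint from $B_{\alpha\Lambda}$.
\end{itemize}
If $|z|\ge(3C_1+1)\Lambda$, take $e$ along a diameter of $S$ and use the pigeonhole principle. Otherwise, let $a_1\in S$ be farthest from the origin and put $e=a_1/|a_1|$. Then $c_2\Lambda/2\le|a_1|\le C\Lambda$. Some $a_2\in S$ satisfies $|a_1-a_2|\ge c_2\Lambda/2$, and
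\[
(a_1-a_2)\cdot e\ge\frac{|a_1-a_2|^2}{2|a_1|}\ge\frac\Lambda C .
\]
The pigeonhole principle now gives a slab between the heights $\max\{a_2\cdot e,|a_1|/2\}$ and $|a_1|$. This proves the claim.

Let $\chi_0$ be a nondecreasing function of $x\cdot e$ that rises from $0$ to $1$ in the middle third of the slab. Let $\xi$ be a cutoff equal to $1$ on $B(z,2C_1\Lambda)$ and supported in $B(z,3C_1\Lambda)$. We apply Lemma \ref{force} to $\chi=\chi_0\xi$ with $r=\Lambda$. The term containing $V$ is $O(\Lambda^{-m-1})$. In the other terms, $\chi$ may be replaced by $\chi_0$ at the cost of $O(\Lambda^{-\infty})$. Thus
\[
\int\chi_0\,\partial_eU\,|u|^2+\G(\chi_0,e)=O(\Lambda^{-m-1}).
\]
By \eqref{center} and monotonicity,
\[
\int\chi_0\,\partial_eU\,|u|^2=\frac{2\mu}{\Lambda^2}\int\big(\chi_0(x)-\chi_0(z)\big)\,(x-z)\cdot e\,|u|^2\ge0 .
\]
The integrand in the double integral \eqref{grav} is nonnegative for $\chi_0$. Restricting it to balls around two points of $S$ on opposite sides of the slab gives $\G(\chi_0,e)\ge\Lambda^{-2}/C$. Since $m>1$, this is a contradiction for large $\Lambda$. The constants do not depend on $\Omega$ or $\rho$, so we can now fix $\Lambda$.

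\emph{Step 3. In both cases, $z\in\Omega$ if $R$ is a large number given by Lemma \ref{barrier}.}

Suppose that $z\notin\Omega$, and put $e=\nu(\bar z)$. For large $R$, we have $\partial_eV\le-\delta_0R^{-m-1}$ and $|x|\ge2\delta_0R$ in $B(z,\delta_0R)$. For some fixed $\alpha>0$, the annulus $\{\delta_0R/2<|x-z|<\delta_0R\}$ contains a concentric shell of width $3\alpha R$ that misses $S$. Let $\chi$ be a radial cutoff about $z$ which drops from $1$ to $0$ in the middle third of this shell.

Since $|y-z|\le C\Lambda$, Lemma \ref{pen}(iv) gives $\int\chi|u|^2\ge1$. Hence
\[
\int\chi\,\partial_eV\,|u|^2\le-\delta_0R^{-m-1}.
\]
If $m<1$, then $\chi=1$ on $\supp\nabla U$. If $m>1$, then $S\subset B(z,C_1\Lambda)$ and $\nabla U$ grows linearly. In either case, Lemma \ref{pen}(iii) and Lemma \ref{decay} give
\[
\int\chi\,\partial_eU\,|u|^2=-\lambda+O(R^{-\infty}),\qquad\lambda\ge0 .
\]
In the double integral \eqref{grav}, the pairs with a point at distance at least $\alpha R/4$ from $S$ contribute $O(R^{-\infty})$. For the remaining pairs, $\chi(x)\ne\chi(x')$ implies $|x-x'|\ge\alpha R/2$. So $\G(\chi,e)=O(R^{-2})$. If $m>1$, then $\chi=1$ at all points of $S$, and even $\G(\chi,e)=O(R^{-\infty})$. In both cases $\G(\chi,e)=o(R^{-m-1})$. These three estimates contradict Lemma \ref{force} for large $R$.

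\emph{Step 4. Conclusion.} Fix $w$ and $\Omega$ as above. For all large $\rho$, we have $z\in\Omega$ and $\mu=0$. So $u=u^\rho$ solves $\mathcal Hu=\Phi_uu$ in $B_\rho$, and the points $y=y^\rho$ remain bounded. Along a sequence $\rho\to\infty$, we have $y^\rho\to y_n$ and $u^\rho\rightharpoonup u_n$ in $H^1$. Moreover, $|u^\rho|^2\to|u_n|^2$ in $L^{6/5}_{\rm loc}$ and $\Phi_{u^\rho}\rightharpoonup\Phi_{u_n}$ in $D^{1,2}$. Thus $u_n$ solves \eqref{eq}, and Lemma \ref{pen}(i),(iv) gives
\[
(1-2\delta_n)L_n\le\int_{B(y_n,L_n^{3/2})}\Phi_{u_n}|u_n|^2\le D(u_n)\le(1+\delta_n)L_n .
\]
Therefore $I(u_n)=\frac14D(u_n)=\big(\frac14+o(1)\big)(n/K)^{1/3}$, and the theorem follows.
\end{proof}

\end{document}
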